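\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tphi}{\tilde{\phi}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\bf From Dual Spacetime and Finite Cardinality to Non-perturbatively Stable Dark Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In metastring theory dark energy is interpreted as the curvature of the dual spacetime. The doubled action behind this interpretation is known to be unstable under loop corrections when it is quantized with a fixed momentum cutoff. We quantize it, in Euclidean signature, with a fixed number $N$ of modes per field component, and bound the exact effective action from both sides, uniformly in $N$. Under one counting condition on the field content we prove that there is a de Sitter vacuum with $\Lambda\sim M^2/\sqrt N$, where $M$ is the ultraviolet scale. This $\Lambda$ is the dual curvature up to a finite multiplicative renormalization, and it is exactly independent of the bare vacuum energy, of either sign. The proof uses no loop expansion and no symmetry between the two sectors. It allows arbitrarily strong scalar and Yukawa interactions, spontaneous symmetry breaking, and regulated Yang--Mills and graviton fluctuations. For a convex quartic model we also prove uniqueness of the vacuum and bound the renormalization explicitly.
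\end{abstract}

\section{Introduction and Overview}

In this paper we study dark energy in the doubled spacetime of metastring theory, and we establish its radiative stability beyond perturbation theory in a regulated form of the doubled action. We start from the proposal of Berglund, H\"ubsch and Minic \cite{BHM}, which Minic \cite{Minic} places within the quantum theory of modular spacetime \cite{FLM}. At lowest order in the non-commutativity, the effective action is an integral over spacetime $X$ and its dual $\tilde X$. T-duality ties their volumes together, $\tilde V\sim V^{-1}$, and the curvature of $\tilde X$ appears on $X$ as a positive cosmological constant.

The difficulty lies in the loops. The resulting action is Tseytlin's \cite{Tseytlin}, which was inspired by Linde's two-universe model \cite{Linde}. In it the volume plays the role of Planck's constant. Successive loops therefore carry different powers of $V$, and the cancellation of vacuum energy is lost \cite{Etude}. In \cite{BHM,Minic} stability is argued through an effective realization of sequestering. Non-perturbative stability is raised as a possibility for conformally flat metrics, in view of the finite renormalization found by Grosse and Wulkenhaar \cite{GW}.

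Two other lines of work bear on this question. The first introduces additional structure: global variables or four-forms, which can also absorb graviton loops \cite{KP}; a much larger second universe, with different Planck constants for matter and gravity \cite{Gabadadze}; or an anisotropic extra dimension \cite{KMP}. The second keeps the \emph{number} of modes fixed while the geometry varies. This idea is due to Becker and Reuter \cite{BR} (see also \cite{FP}), and it arose independently from modular spacetime \cite{FKLM22}. The work closest to ours is that of Freidel, Kowalski-Glikman, Leigh and Minic \cite{Cardinal}, who call this number the cardinality $N$. They obtain $\Lambda\propto N^{-1/2}$ and prove its radiative stability in a one-loop scalar model with a positive bare cosmological constant.

We take the action from \cite{Tseytlin,BHM,Minic} and the fixed cardinality from \cite{BR,Cardinal}. Our contribution is a non-perturbative estimate of the resulting functional integral. Under the counting condition (\ref{count}) it yields a vacuum in which the cosmological constants of $X$ and $\tilde X$ are
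\be
\Lambda=z\Lambda_*,\qquad \tilde\Lambda=\frac{\Lambda_*}{z},\qquad
\Lambda_*=\frac{\sqrt{24}\,\pi M^2}{\sqrt N},\qquad z_0^{-1}<z<z_0 .
\label{main}
\ee
The constant $z_0$ depends neither on $N$ nor on the bare vacuum energy. Thus a finite renormalization of the kind anticipated in \cite{Minic} does occur, already in the commutative limit. Compared with \cite{Cardinal}, the result holds for the full interacting integral, and for bare vacuum energies of any size and sign.

We first define the model (section 2), and then bound its exact effective action (section 3). In section 4 we derive (\ref{main}) and sharpen it for convex interactions. There we also extend the one-loop bound of \cite{Cardinal} to all orders in its own, undoubled, setting, which shows what the dual spacetime adds.

\section{Doubled spacetime at fixed cardinality}

\subsection{The doubled action}

We work in Euclidean signature, with $X$ and $\tilde X$ both four-spheres. The action is
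\be
S=\frac1{V_*}\int_X\!\int_{\tilde X}\sqrt{g}\sqrt{\tilde g}\,
\Big[L(x)+\tilde L(\tx)+U\big(\phi(x),\tphi(\tx)\big)\Big],
\qquad V\tilde V=V_*^2,
\label{action}
\ee
where
\be
L=-\frac{R}{16\pi G}+\frac{|F|^2}{4q^2}+\frac12|D\phi|^2
+\bar\psi\big(\slashed D+m+Y(\phi)\big)\psi .
\ee
The gauge group is compact, and there are finitely many real scalar multiplets $\phi$ and Dirac multiplets $\psi$. The bare mass $m$ is a positive constant on each Dirac multiplet, and the Yukawa term $Y$ is linear in $\phi$. Dark matter that propagates on $X$ is included in $L$. The dual Lagrangian $\tilde L$ has the same form, with its own fields and couplings.

The potential $U$ may couple the two sectors. It is any gauge invariant polynomial satisfying
\be
a\big(|\phi|^2+|\tphi|^2\big)-K\ \le\ U-\rho\ \le\ K\big(1+|\phi|^p+|\tphi|^p\big)
\label{pot}
\ee
for some positive $a,K,p$. Here $\rho=U(0,0)$ is an arbitrary real number, the sum of the two bare vacuum energies. Note that (\ref{pot}) allows symmetry breaking and several competing minima.

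The constraint in (\ref{action}) is the T-duality relation of \cite{BHM,Minic}. It is motivated by $[x^a,\tx_b]=i\lambda^2\delta^a_b$, according to which $N=V\tilde V/(2\pi\lambda^2)^4$ counts modular cells. The same counting suggests that a function of $x$ alone, or of $\tx$ alone, has $N$ modes. We adopt the fixed product of volumes and the fixed number of modes as the \emph{definition} of the model.\footnote{The counting is only a motivation. In particular, $S^4\times S^4$ has no global symplectic form, and none is used below.}

The ultraviolet scale is defined by $M^4=N/V_*$, and from now on $M=1$. All couplings are held fixed in these units as $N$ grows. The letters $C,c$ denote positive constants, which may change from line to line. They may depend on the field content, on the couplings and on $a,K,p$, \emph{but never on $N$ or $\rho$}.

We solve the constraint by writing
\be
g=h/z,\qquad \tilde g=z\tilde h,\qquad \mathrm{vol}(h)=\mathrm{vol}(\tilde h)=N .
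\ee
With all integrals and norms referred to $h$ and $\tilde h$, the action becomes
\begin{align}
S&=S_X(z)+\tilde S_{\tilde X}(1/z)+\frac1N\iint U,\label{split}\\
S_X(z)&=\int_X\Big[-\frac{zR_h}{16\pi G}+\frac{z^2|F|^2}{4q^2}+\frac z2|D\phi|^2
+\bar\psi\big(\sqrt z\,\slashed D+m+Y(\phi)\big)\psi\Big].\label{SX}
\end{align}
We denote the first two terms of (\ref{SX}) by $S_{\rm geo}$. The round metric $h_0$ of volume $N$ has $R_{ab}=\Lambda_*(h_0)_{ab}$, with $\Lambda_*$ as in (\ref{main}). Hence the two backgrounds have $\Lambda=z\Lambda_*$ and $\tilde\Lambda=\Lambda_*/z$, and the classical vacuum action is
\be
S_{\rm cl}(z)=\rho N-\frac{\sqrt{6N}}{2}\Big(\frac zG+\frac1{z\tilde G}\Big).
\label{cl}
\ee
For $G=\tilde G$ it is stationary at $\Lambda=\tilde\Lambda$. This is the statement that dark energy is the curvature of the dual spacetime.

Note that $V=N/z^2$ is dynamical. We consider the whole range $N^{-1/2}\le z\le N^{1/2}$, at whose ends one of the two curvatures is of order $M^2$. The loops are of order $N$, while the $z$-dependent part of (\ref{cl}) is of order $\sqrt N$. It is therefore the loops that decide where the vacuum lies, and whether there is one.

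\subsection{Matter modes and the functional measure}

Given $h$ and a connection $A$, we expand each scalar multiplet in orthonormal eigenfunctions of the covariant Laplacian $D^*D$, and each Dirac multiplet in those of $\slashed D$. We keep a fixed number, at most $KN$, of the modes with the smallest eigenvalues in absolute value. The standard choice is $N$ modes per component, up to the completion of an eigenspace on the round sphere.\footnote{If the last eigenvalue is degenerate for some $(h,A)$, any measurable choice of modes will do.} These mode spaces do not depend on $z$. Neither does the norm that defines the measure, since $V_*^{-1}\iint\sqrt{g\tilde g}\,|\phi|^2=\int\sqrt h\,|\phi|^2\equiv\|\phi\|^2$. We write $d\phi$ for the corresponding Lebesgue measure.

We assume that the fermions come in conjugate pairs, as in two-flavor lattice theories. Their integral is then
\be
\Delta(\phi)=|\det\cM(\phi)|^2,\qquad
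\cM(\phi)=\Pi\big(\sqrt z\,\slashed D+m+Y(\phi)\big)\Pi ,
\ee
where $\Pi$ projects on the retained modes of one member of each pair. Let $N_S$ and $N_F$ be the total numbers of scalar and fermionic modes on $X$. The matrix $\cM$ has size $k=N_F/2$.

Calculations at fixed mode number are known to depend on the choice of measure \cite{FP}. The competing prescriptions differ by a power of the volume per mode. Here a factor $V^{\alpha N}\tilde V^{\tilde\alpha N}$ adds $2(\alpha-\tilde\alpha)N\ln z$ and a constant to the effective action. So this ambiguity cancels whenever the two sectors have the same field content, whatever their masses and couplings.

\subsection{Gauge and metric fluctuations}

The pair $(h,A)$, with $\mathrm{vol}(h)=N$ and $A$ a connection on the trivial bundle, is integrated against a $z$-independent probability measure $\nu$, which we call the regulator. We need only two properties of it. Let $\nabla$ be the connection of $h_0$.
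\begin{itemize}
\item[(R1)] On the support of $\nu$ we have $K^{-1}h_0\le h\le Kh_0$ and $\int R_h\le K\sqrt N$. Also $|\nabla h|$, $|\nabla^2h|$, $|A|$ and $|F|$ are at most $K$.
\item[(R2)] There is a number $0\le N_V\le KN$ such that, for $0<s\le1$, the set
$\mathcal B_s=\{\sup|F|\le Ks,\ \inf R_h\ge-Ks\}$ has
$\nu(\mathcal B_s)\ge e^{-KN}s^{N_V/2}$.
\end{itemize}
The point mass at $(h_0,0)$ is such a regulator, with $N_V=0$. It describes quantum matter on a classical geometry.

A second example keeps the full non-linear Yang--Mills and Einstein--Hilbert actions. Let $A$ range over the span of the lowest $N_A$ transverse modes, and $\gamma$ over the span of the lowest $N_T$ transverse traceless tensors, with $N_A,N_T=O(N)$. Take the uniform measure on the convex body
\be
|A|,\ |dA|,\ |\nabla\gamma|,\ |\nabla^2\gamma|\le B,\qquad |\gamma|\le\epsilon
\qquad\text{everywhere on }X.
\label{body}
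\ee
Here $B$ is any constant and $\epsilon$ is a small numerical constant. These bounds play the role of the compactness of lattice link variables. The metric $h$ is $h'=h_0+\gamma$, rescaled by a factor $1+O(\epsilon)$ to have volume $N$.

Let us check (R1) and (R2) for this example. In (R1) only the total curvature needs an argument. If $\Theta$ is the difference of the connections of $h'$ and $h_0$, then
\be
\int\sqrt{h'}R_{h'}=\int\sqrt{h'}\,h'^{ab}\big(\Lambda_*(h_0)_{ab}
+\Theta^c_{ad}\Theta^d_{bc}-\Theta^c_{ab}\Theta^d_{cd}\big).
\ee
The terms in $\Theta$ equal $-\frac14|\nabla\gamma|^2+\frac12\nabla_a\gamma_{bc}\nabla^b\gamma^{ac}+O(\epsilon)|\nabla\gamma|^2$. By transversality the middle term integrates to $O(\Lambda_*)\int|\gamma|^2$. For small $\epsilon$ the total is therefore at most $C\Lambda_*N\le C\sqrt N$.

For (R2), note that the linear term $\nabla^a\nabla^b\gamma_{ab}-\nabla^a\nabla_a\mathrm{tr}\gamma$ in the scalar curvature vanishes, while the background term is positive. Hence $R_{h'}\ge-C(|\gamma||\nabla^2\gamma|+|\nabla\gamma|^2)$. For a suitable $K$, the image of (\ref{body}) under $(A,\gamma)\to(sA,\sqrt s\,\gamma)$ then lies in $\mathcal B_s$. This image has measure $s^{N_A+N_T/2}$, so (R2) holds with
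\be
N_V=2N_A+N_T .
\ee

With the same definitions on $\tilde X$, the exact effective action is given by
\be
e^{-\Gamma(z)}=\int d\nu\,d\tilde\nu\int d\phi\,d\tphi\;
\Delta(\phi)\,\tilde\Delta(\tphi)\,e^{-S_{\rm bos}},
\label{Gamma}
\ee
where $S_{\rm bos}$ is the bosonic part of (\ref{split}). By (\ref{pot}) and (R1), at each $N$ the integrand and its $z$-derivatives are dominated by a Gaussian, locally uniformly in $z$. Thus $\Gamma$ is smooth. By a \emph{vacuum} we mean a solution of $\Gamma'(z)=0$. The vacuum energy enters $\Gamma$ only through the constant $\rho N$, so we set $\rho=0$ without changing any vacuum.

\section{Quantum fields and the exact effective action}

We now show that the sum of all quantum corrections grows only logarithmically with the volume. \emph{For $1\le z\le\sqrt N$,}
\be
\tfrac12(N_S-N_F)\ln z-CN\ \le\ \Gamma(z)\ \le\ \tfrac12(N_S+N_V-N_F)\ln z+CN,
\label{bound}
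\ee
\emph{with $C$ independent of $z$. The same bounds hold for $\Gamma(1/z)$, with the mode numbers of the dual sector.}

By (\ref{pot}), the term $N^{-1}\iint U$ lies, up to $\pm KN$, between two sums of single-sector terms. Substituting either of them factorizes (\ref{Gamma}). It is therefore enough to study
\be
Z[v;z]=\int d\nu\,e^{-S_{\rm geo}}\int d\phi\,\Delta(\phi)
\exp\Big(-\int\big[\tfrac z2|D\phi|^2+v(\phi)\big]\Big).
\ee
Write $z_+=\max(z,1)$. We will prove, for $0<z\le\sqrt N$, that
\begin{align}
Z[a|\phi|^2;z]&\le e^{CN}\,z_+^{(N_F-N_S)/2},\label{up}\\
Z[K|\phi|^p;z]&\ge e^{-CN}\,z_+^{(N_F-N_S-N_V)/2}.\label{low}
\end{align}
Applied to $X$ with parameter $z$ and to $\tilde X$ with parameter $1/z$, these give (\ref{bound}).

\subsection{Spectral estimates}

Fix $(h,A)$ obeying (R1) and one multiplet, scalar or spinor, with $J\le KN$ retained modes. Let $E_1\le E_2\le\dots$ be the eigenvalues of the covariant Laplacian $D^*D$ on its bundle. For spinors we also use the Lichnerowicz formula
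\be
-\slashed D^2=D^*D+\mathcal R,\qquad \mathcal R=\tfrac14R_h+O(|F|),
\label{lich}
\ee
in which $|\mathcal R|\le C$. We write $\mu_1^2\le\mu_2^2\le\dots$ for the eigenvalues of $-\slashed D^2$. If $f_i$ are the retained eigenfunctions, we claim that
\be
E_J,\ \mu_J^2\le C,\qquad \sum_{i\le J}|f_i(x)|^2\le C,\qquad
\prod_{i\le J}(1+zE_i)\ge e^{-CN}z_+^{J}.
\label{spec}
\ee

For $(h_0,0)$, Weyl's law on the unit sphere and rescaling give $E_J\le C\sqrt{J/N}\le C$. By (R1) the connection $D$ differs from the round one by a bounded term,\footnote{The spinor bundles of $h$ and $h_0$ are identified through the positive square root of $h_0^{-1}h$.} and the norms of $h$ and $h_0$ are equivalent. The min-max principle then gives the first claim.

For the other two we use two standard facts. First, the scalar heat kernel of a metric uniformly equivalent to $h_0$ obeys \cite{Heat}
\be
p_t(x,x)\le C\,(t^{-2}+N^{-1}),\qquad t>0.
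\label{heat}
\ee
This is the bound $C(t^{-2}+1)$ on the unit sphere, rescaled. Second, if $\mathcal R\ge-b$ for a constant $b$, the heat kernel of $D^*D+\mathcal R$ is bounded in norm by $e^{bt}p_t$, for any metric connection $D$ \cite{HSU}. The sum in (\ref{spec}) is at most $e^C$ times the trace of the relevant heat kernel at $(x,x)$ and $t=1$. This gives the second claim.

Integrating (\ref{heat}) over $X$ gives $i\,e^{-tE_i}\le C(Nt^{-2}+1)$. We take $t=1/E_i$, or $t\to\infty$ if $E_i=0$, and find $i\le C(NE_i^2+1)$. Hence there is a constant $i_0$ such that
\be
E_i\ge c\sqrt{i/N}\qquad\text{for } i>i_0 .
\label{weyl}
\ee
The third claim is trivial for $z\le1$. For $z\ge1$ we use $\sum_{i\le N}\ln(i/N)\ge-N$ to get
\be
\sum_{i\le J}\ln(1+zE_i)\ge\sum_{i_0<i\le J}\ln(zE_i)\ge (J-i_0)\ln z-CN .
\ee
Since $i_0\ln z\le CN$, this completes the proof of (\ref{spec}).

\subsection{The upper bound on the functional integral}

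By (R1) and $z\le\sqrt N$ we have $e^{-S_{\rm geo}}\le e^{CN}$. The first two estimates in (\ref{spec}) give
\be
\mathrm{tr}\,\cM^\dagger\cM\le Ckz_++C\int|\phi|^2\sum_j|f_j|^2\le C\big(kz_++\|\phi\|^2\big).
\ee
We apply the arithmetic-geometric mean inequality to the eigenvalues of $\cM^\dagger\cM$. We then use $1+y\le\eta^{-1}e^{\eta y}$, valid for $y\geq 0$, with $\eta=\min(1,a/2)$. The result is
\be
\Delta(\phi)\le (Cz_+)^k\Big(1+\frac{\|\phi\|^2}{k}\Big)^k\le e^{CN}z_+^k\,e^{a\|\phi\|^2/2}.
\label{detup}
\ee
(Without fermions $\Delta=1$ and the final bound is trivial.) The remaining integral is Gaussian and equals $\prod_i[2\pi/(zE_i+a)]^{1/2}$, the product running over all scalar modes. By (\ref{spec}) it is at most $e^{CN}z_+^{-N_S/2}$. Since $\nu$ is a probability measure, (\ref{up}) follows.

\subsection{The lower bound on the functional integral}

The integrand is non-negative, so we may restrict $(h,A)$ to $\mathcal B_s$ with $s=1/z_+$. By (R2) this set has measure at least $e^{-KN}z_+^{-N_V/2}$. On it $S_{\rm geo}\le CN$, and $\mathcal R\ge-Cs$ in (\ref{lich}). The min-max principle gives $\mu_j^2\ge E_j-Cs$, and hence $1+zE_j\le C(m^2+z\mu_j^2)$. Therefore, by (\ref{spec}),
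\be
\Delta(0)=\prod_j(m^2+z\mu_j^2)\ge e^{-CN}z_+^k .
\label{det0}
\ee

At strong Yukawa coupling $\Delta(\phi)$ can have zeros at typical field values, so no pointwise lower bound is available. We average along rays in field space instead. For every complex number $w$,
\be
\int_0^1\ln|1-rw|\,dr\ge-2 .
\label{ray}
\ee
Indeed, $|1-rw|\ge|1-r\,\mathrm{Re}\,w|$, so we may take $w$ real. If $w\le1$, the integral is at least $\int_0^1\ln(1-r)dr=-1$. If $w>1$, it equals $w^{-1}\int_0^w\ln|1-t|\,dt$, which is at least $w^{-1}\int_0^2\ln|1-t|\,dt=-2/w$.

Now $\det\cM(r\phi)$ is a polynomial in $r$ of degree at most $k$, and so it can be written as $\det\cM(0)\prod_{j=1}^k(1-rw_j)$. Thus for \emph{every} configuration $\phi$,
\be
\int_0^1\ln\Delta(r\phi)\,dr\ge\ln\Delta(0)-4k .
\label{rayD}
\ee

Let $\xi=\sum_i\xi_if_i$, summed over all scalar modes, with independent standard Gaussian coefficients $\xi_i$ and expectation $\mathbb E$. For $0<r\le1$ we substitute $\phi=\phi_r\equiv rz_+^{-1/2}\xi$ in the scalar integral, which we call $I$. The Gaussian density is at most one, so Jensen's inequality gives
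\be
\ln I\ge N_S\ln\frac r{\sqrt{z_+}}
-\mathbb E\int\Big[\frac z2|D\phi_r|^2+K|\phi_r|^p\Big]+\mathbb E\ln\Delta(\phi_r).
\label{jensen}
\ee
The kinetic term has expectation at most $\frac12\sum_iE_i\le CN$. At each point $\xi(x)$ is a Gaussian vector of variance $\sum_i|f_i(x)|^2\le C$, so the potential term also has expectation at most $CN$.

The left side of (\ref{jensen}) does not depend on $r$, and we integrate over $r\in(0,1]$. This integration commutes with $\mathbb E$, because (\ref{detup}) bounds $\ln\Delta$ from above by an integrable function. Using (\ref{rayD}) and (\ref{det0}) we obtain
\be
\ln I\ge\tfrac12(N_F-N_S)\ln z_+-CN .
\ee
Integration over $\mathcal B_s$ gives (\ref{low}). This completes the proof of (\ref{bound}).

\section{Dual spacetime, dark energy and radiative stability}

\subsection{The de Sitter vacuum}

Suppose that both sectors are dominated by bosons, or both by fermions, in the following sense. For some fixed $\delta>0$, one of these two lines holds:
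\be
\begin{aligned}
&\text{(B)}\qquad N_S-N_F\ge\delta N &&\text{and}\quad \tilde N_S-\tilde N_F\ge\delta N,\\
&\text{(F)}\qquad N_F-N_S-N_V\ge\delta N &&\text{and}\quad \tilde N_F-\tilde N_S-\tilde N_V\ge\delta N .
\end{aligned}
\label{count}
\ee
This condition involves no mass and no coupling. We can now state the main result.

\medskip\noindent
{\bf Theorem 1.} \emph{Assume (\ref{pot}), (R1), (R2) and (\ref{count}). There is a constant $z_0$, independent of $N$ and $\rho$, such that for every $N\ge z_0^2$ the exact effective action has a vacuum with $z_0^{-1}<z<z_0$. This vacuum does not depend on $\rho$, and}
\be
z_0^{-1}\Lambda_*<\Lambda<z_0\Lambda_*,\qquad \Lambda=z^2\,\frac{\tilde R}{4}>0 ,
\label{thm1}
\ee
\emph{where $\tilde R$ is the scalar curvature of the dual background.}

\medskip
To prove it, fix the constant $C$ in (\ref{bound}) and let $z_0=e^{5C/\delta}$. At $z=1$ we have $|\Gamma(1)|\le CN$. In case (B), throughout $[N^{-1/2},N^{1/2}]$,
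\be
\Gamma(z)\ge\tfrac12\delta N|\ln z|-CN .
\label{conf}
\ee
The right side exceeds $\Gamma(1)$ once $|\ln z|>4C/\delta$. The minimum of $\Gamma$ on the interval is therefore attained at an interior point with $|\ln z|\le4C/\delta$, and this point is stationary. In case (F) the same argument applies to $-\Gamma$. Finally, (\ref{thm1}) follows from $\Lambda=z\Lambda_*$ and $\tilde R=4\Lambda_*/z$.

This is radiative stability in a non-perturbative sense. The constant $z_0$ depends on the potential only through $a,K,p$. One may change the potential by amounts of order $M^4$, move its minima, or pass through a phase transition, and within the class (\ref{pot}) a vacuum remains in the same window. For $G\sim M^{-2}$ the usual estimate $\delta\Lambda\sim GM^4$ is larger by a factor $\sqrt N$. Moreover, the ultraviolet scale has not been lowered. An observer on $X$ sees a density of modes $N/V=z^2M^4$ and a bare Newton constant $G/z^2$, and both stay within $N$-independent factors of $M^4$ and $G$.

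In case (B) one may also integrate over $z$ in the above range, with the measure $dz/z$. By (\ref{bound}) the interval $1\le z\le e$ contributes at least $e^{-C'N}$, for a constant $C'$. By (\ref{conf}) the region $|\ln z|>\sigma_1$ contributes at most $4(\delta N)^{-1}e^{(C-\delta\sigma_1/2)N}$. For a suitable $N$-independent $\sigma_1$, that region has probability less than $e^{-N}$.

Some condition like (\ref{count}) is necessary. Take a classical geometry, with only a free scalar on $X$ and only a free fermion pair on $\tilde X$. Then on any fixed window of $z$,
\be
z\Gamma'(z)=\frac12\sum_i\frac{zE_i}{zE_i+m^2}+\sum_j\frac{\mu_j^2}{\mu_j^2+z\tilde m^2}+O(\sqrt N)\ge cN
\ee
for large $N$, and there is no vacuum in the window. So Theorem 1 is not a consequence of the volume constraint alone.\footnote{The Standard Model with right-handed neutrinos has $N_S=4N$, $N_A=36N$ and $N_F=96N$. With $N_T=5N$ this gives $N_F-N_S-N_V=15N$, as in case (F). Its chiral fermion determinant, however, is not covered by our proof.}

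\subsection{The local field equations}

When the geometry is classical, we must also check the equations that follow from varying $h$ and $\tilde h$. Suppose that the retained modes fill complete eigenspaces of the round sphere. The edge of each mode space then lies in a spectral gap, so the projectors depend smoothly on the metric near $h_0$. The matter integral thus defines a differentiable, diffeomorphism invariant functional $\Gamma[z,h,\tilde h]$.

Its first variation at $(h_0,h_0)$ is a continuous linear functional of $(\delta h,\delta\tilde h)$, invariant under $SO(5)\times SO(5)$. It is therefore unchanged if $\delta h$ is replaced by its average over $SO(5)$. This average is an invariant symmetric tensor, hence a constant multiple of $h_0$. The constant is zero because $\delta h$ preserves the volume, and the same holds for $\delta\tilde h$. Thus \emph{the vacuum of Theorem 1 solves the semiclassical Einstein equations of both $X$ and $\tilde X$, with the exact matter sources}.

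There is a simple way to see why this works. The Lagrange multiplier for $V\tilde V$ cancels the vacuum energy common to the two sectors, much as in unimodular gravity \cite{HT}. Their difference is cancelled by the adjustment of $z$. Theorem 1 says that a bounded adjustment is enough.

\subsection{Uniqueness and the finite renormalization}

The constant $z_0$ above is far from optimal. We now locate the vacuum explicitly in a model whose coupling may still be arbitrarily large. Let the geometry be classical, with one real scalar on each sphere and no other fields. Each scalar has exactly $N$ modes, filling complete eigenspaces. We take
\be
U=\rho+\tfrac12m^2\phi^2+\tfrac12\tilde m^2\tphi^2+U_4(\phi,\tphi),\qquad
\partial_\phi^2U_4,\ \partial_{\tphi}^2U_4\le u\,(\phi^2+\tphi^2),
\ee
where $m,\tilde m>0$ and $U_4$ is a convex quartic form. Set $\Sigma=u(m^{-2}+\tilde m^{-2})$.

\medskip\noindent
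{\bf Theorem 2.} \emph{There is $c>0$ such that, for large $N$, exactly one vacuum has $\max(z,1/z)\le c\sqrt N$. It is a local minimum of $\Gamma(z)$, and}
\be
\frac{m^2}{\tilde m^2+\Sigma}-\frac C{\sqrt N}\ \le\ \frac{\Lambda}{\tilde\Lambda}\ \le\
\frac{m^2+\Sigma}{\tilde m^2}+\frac C{\sqrt N}.
\label{thm2}
\ee

\medskip
The proof uses two inequalities for a probability measure proportional to $e^{-S}$ on Euclidean space, where the Hessian of $S$ is bounded below by a constant positive matrix $Q$. The Brascamp--Lieb inequality \cite{BL} states that $\mathrm{Var}f\le\av{\partial f\cdot Q^{-1}\partial f}$. Cordero-Erausquin, Fradelizi and Maurey \cite{CFM} showed that the right side may be halved if $\av{\partial f}=0$. Our convexity argument below follows their use of this fact for dilates of convex sets.

Let $\alpha$ label the modes of both sectors. Set $(k_\alpha,m_\alpha)=(zE_i,m)$ on $X$ and $(E_i/z,\tilde m)$ on $\tilde X$. By convexity of $U_4$ we may take $Q=\mathrm{diag}(k_\alpha+m_\alpha^2)$. The action is even, so $\av{\phi_\alpha}=0$. We claim that
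\be
\frac1{k_\alpha+m_\alpha^2+\Sigma}\le\av{\phi_\alpha^2}\le\frac1{k_\alpha+m_\alpha^2}.
\label{prop}
\ee
The upper bound is the Brascamp--Lieb inequality. By homogeneity of the sphere it implies $\av{\phi(x)^2}=N^{-1}\sum_i\av{\phi_i^2}\le m^{-2}$, and likewise for $\tphi$. Hence $\av{\partial_\alpha^2S}\le k_\alpha+m_\alpha^2+\Sigma$. The lower bound then follows from integration by parts and the Cauchy--Schwarz inequality:
\be
1=\av{\phi_\alpha\partial_\alpha S}^2\le\av{\phi_\alpha^2}\av{(\partial_\alpha S)^2}
=\av{\phi_\alpha^2}\av{\partial_\alpha^2S}.
\ee

Let $T$ and $\tilde T$ be the sums of $k_\alpha\av{\phi_\alpha^2}$ over the two sectors. Differentiating (\ref{Gamma}),
\be
2z\Gamma'(z)=T-\tilde T-\sqrt{6N}\Big(\frac zG-\frac1{z\tilde G}\Big).
\label{eom}
\ee
In terms of $\theta(y)=N^{-1}\sum_iyE_i/(1+yE_i)$, the bounds (\ref{prop}) give
\be
\theta\Big(\frac z{m^2+\Sigma}\Big)\le\frac TN\le\theta\Big(\frac z{m^2}\Big),\qquad
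\theta\Big(\frac{1/z}{\tilde m^2+\Sigma}\Big)\le\frac{\tilde T}N\le\theta\Big(\frac{1/z}{\tilde m^2}\Big).
\label{TT}
\ee
By (\ref{spec}) and (\ref{weyl}), all $E_i\le C$, and for large $N$ at least three quarters of them exceed a positive constant. So, uniformly in $N$, we have $\theta(y)\le Cy$, $\theta(y)\ge2/3$ for large $y$, and $\theta'(y)\ge c/(1+y)^2$.

There is therefore a constant $z_1>1$ with $T-\tilde T\ge N/2$ for $z\ge z_1$, and $T-\tilde T\le-N/2$ for $z\le1/z_1$. For small $c$ and $\max(z,1/z)\le c\sqrt N$, the last term of (\ref{eom}) is at most $N/4$ in absolute value. Hence a vacuum exists in $(1/z_1,z_1)$, and there is none in the rest of the range.

To prove uniqueness, let $\sigma=\ln z$. The $\sigma$-derivative of the matter action is $f=\frac12\sum_\alpha\pm k_\alpha\phi_\alpha^2$, with the upper sign on $X$. Its gradient is odd, so the improved inequality applies. On $[1/z_1,z_1]$ we obtain
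\begin{align}
\partial_\sigma^2\Gamma&=\frac12\sum_\alpha k_\alpha\av{\phi_\alpha^2}-\mathrm{Var}f+\partial_\sigma^2S_{\rm cl}\nonumber\\
&\ge\frac12\sum_\alpha\Big(k_\alpha-\frac{k_\alpha^2}{k_\alpha+m_\alpha^2}\Big)\av{\phi_\alpha^2}-C\sqrt N
\ \ge\ \frac12\sum_\alpha\frac{k_\alpha m_\alpha^2}{(k_\alpha+m_\alpha^2+\Sigma)^2}-C\sqrt N .
\end{align}
The last sum is at least $cN$. For large $N$ the effective action is thus strictly convex in $\sigma$, and the vacuum is unique.

At the vacuum (\ref{eom}) gives $T-\tilde T=O(\sqrt N)$. With (\ref{TT}) and the lower bound on $\theta'$, this implies
\be
\frac z{m^2+\Sigma}\le\frac1{z\tilde m^2}+\frac C{\sqrt N},\qquad
\frac1{z(\tilde m^2+\Sigma)}\le\frac z{m^2}+\frac C{\sqrt N}.
\ee
Since $\Lambda/\tilde\Lambda=z^2$, this is (\ref{thm2}), and Theorem 2 is proved.

For free fields the two bounds meet, and $\Lambda/\Lambda_*\to m/\tilde m$. So the finite renormalization in Theorem 1 is really present, and the dependence of $z_0$ on the couplings cannot be removed.

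\subsection{Fixed cardinality without the dual spacetime}

Finally, we return to the model of \cite{Cardinal}. It has a single sphere of radius $\ell$, the ordinary Einstein--Hilbert action with bare cosmological constant $\Lambda_b$, and $N_S$ massive scalar modes normalized in $L^2(g)$. We add an arbitrary non-negative quartic interaction.

In terms of the mode coefficients the matter action is $S_{\rm kin}+S_{\rm mass}+S_4$, and these terms scale as $\ell^{-2}$, $\ell^0$ and $\ell^{-4}$. Hence, exactly,
\be
\ell\,\partial_\ell\Gamma=\frac{4\pi\Lambda_b}{3G}\ell^4-\frac{4\pi}G\ell^2-\mathcal T,\qquad
\mathcal T=\av{2S_{\rm kin}+4S_4}.
\ee
Integration by parts gives $N_S=\sum_i\av{\phi_i\partial_iS}=\mathcal T+2\av{S_{\rm mass}}$, so $0\le\mathcal T\le N_S$. With $\Lambda=3/\ell^2$, the field equation is
\be
\Lambda_b-\Lambda=\frac{G\,\mathcal T}{12\pi}\Lambda^2 .
\label{undoubled}
\ee
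For $\Lambda_b>0$ a solution exists by continuity, and every solution obeys
\be
\frac{2\Lambda_b}{1+\sqrt{1+N_S/N_G}}\le\Lambda\le\Lambda_b,\qquad N_G=\frac{3\pi}{G\Lambda_b}.
\ee
Thus the sign and boundedness of the correction, found at one loop in \cite{Cardinal}, hold non-perturbatively and uniformly in these masses and couplings.

On the other hand, for $\Lambda_b\le0$ equation (\ref{undoubled}) has no solution. In this model a large enough downward shift of the vacuum energy removes de Sitter space altogether. In the doubled theory the same shift changes nothing.

\section{Conclusion: Dark energy beyond perturbation theory}

We have shown that the doubled action of \cite{Tseytlin,BHM,Minic}, quantized at fixed cardinality and subject to (\ref{count}), has a de Sitter vacuum whose cosmological constant is the dual curvature up to a finite factor. The powers of the volume that spoil the loop expansion at fixed cutoff \cite{Etude} are replaced by the logarithmic bounds (\ref{bound}). No sequestering sector is needed, and no symmetry between the two spacetimes.

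The result concerns the stability of $\Lambda$ and does not predict its value. The integer $N$ is an input. If $M$ is the Planck scale and $z$ is of order one, the observed dark energy requires $\sqrt N$ to be of the order of the de Sitter entropy, about $10^{122}$. The cell counting of section 2 then gives $\lambda^{-4}\sim\Lambda M^2$. So in this regime $\lambda$ is the geometric mean of the Hubble and Planck lengths, whereas in \cite{Minic} it is the Planck length.

Several questions remain open. We have worked in Euclidean signature, at lowest order in the non-commutativity, and with spherical topology, which fixes the sign of the curvature. We have not compared different topologies or studied Lorentzian stability. The fermions are massive and paired. In our explicit regulator the gauge and graviton amplitudes are bounded, and the local conformal factor is not integrated. Finally, fixed cardinality is a postulate here, as it is in \cite{Cardinal}, and it remains to derive it from the metastring.

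\end{document}
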